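\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\Rd}{\mathcal R^{\downarrow}}
\newcommand{\Ld}{\Lambda^{\downarrow}}
\newcommand{\Pd}{P^{\downarrow}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathbf B}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\inj}{\mathbf i}
\newcommand{\RF}{\mathbb RF}
\newcommand{\LF}{\mathbb LF^*}
\newcommand{\Di}{D^{\mathrm{inj}}_{\eps}(\R)}
\newcommand{\Dp}{D^{\mathrm{proj}}_{-\eps}(\R')}
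\newcommand{\thick}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{Step #1:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{Derived semi-infinite Ringel duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the semi-infinite Ringel duality of Brundan and Stroppel to an
equivalence of triangulated categories. No hypothesis on the strata is needed,
provided that the derived categories are adapted to the sign function. We also
determine exactly when the Ringel duality functor is an equivalence between
ordinary derived categories, bounded or unbounded. In the unbounded case, the
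answer involves a nilpotence condition on Yoneda products which is weaker than
finite projective dimension. Finally, we exhibit a stratified algebra that is
not derived equivalent to its Ringel dual by any functor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ringel dual of a highest weight category in the sense of Cline, Parshall
and Scott \cite{CPS} is the category of modules over the endomorphism algebra
of a tilting generator \cite{R}. When there are finitely many weights, the two
categories are derived equivalent by Happel's theorem \cite{H}. Brundan and
Stroppel \cite{BS} extended Ringel duality to the $\eps$-stratified categories
originating in \cite{ADL}, and to infinite posets, where it matches lower
finite categories with upper finite ones. The derived equivalence was extended
only in part. It is proved in \cite[Th.~1.2(4), Th.~4.16]{BS} for \emph{finite}
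categories whose strata of one sign have \emph{finite global dimension}, and
the semi-infinite case is left open in \cite[\S4.4]{BS}. In this article we
remove both restrictions.

To state the results, let $\R$ be an $\eps$-stratified category over an
algebraically closed field $\kk$, with stratification
$(\B,L,\rho,\Lambda,\leq)$; the definitions are recalled in \S\ref{recall}.
We assume that $\R$ is either lower finite (which includes the finite case) or
tilting-bounded essentially finite. Put $\C:=\Ind(\R)$, and fix an
$\eps$-tilting generator $T=\bigoplus_iT_i$. The Ringel dual $\R'$ is a
$(-\eps)$-stratified category of modules over the locally unital algebra
$A:=\big(\bigoplus_{i,j}\Hom(T_i,T_j)\big)^{\mathrm{op}}$. The Ringel duality
functor and its left adjoint are
\[
F:=\bigoplus_i\Hom(T_i,?):\C\to A\text{-Mod},\qquad
F^*:=T\otimes_A?:A\text{-Mod}\to\C,
\]
where $A$-Mod consists of all $A$-modules. Every upper finite stratified
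category arises as some $\R'$, with $F^*$ as its Ringel duality functor
\cite[Cor.~4.30]{BS}. So this setup covers all of the Ringel dualities
constructed in \cite{BS}. Results about the second duality functor $G$ of
\emph{loc.\ cit.}\ are obtained by applying ours to $\R^{\mathrm{op}}$.

If $\R$ is lower finite and $\B$ is infinite then $D^b(\R)$ and $D^b(\R')$ are
never equivalent: morphism spaces in the former are finite-dimensional, whereas
$\R'$ contains the direct sum of all of its irreducible objects. One has to
work with $\C$ and $A$-Mod instead. The signs cause a second difficulty. In
\S\ref{eg1}, we give a finite example with two weights in which $\R$ and $\R'$
are not derived equivalent by any functor. Thus, a general theorem must involve
derived categories which depend on $\eps$.

Call a complex $I$ of injectives in $\C$ \emph{$\eps$-acyclic} if
$\Hom(\Delta_\eps(b),I)$ is acyclic for all $b\in\B$. Call a complex $P$ of
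projective $A$-modules \emph{$\eps$-acyclic} if
$\Hom_A(P,\nabla'_{-\eps}(b))$ is acyclic for all $b\in\B$, where the prime
indicates objects of $\R'$. Define the Verdier quotients
\[
\Di:=K(\Inj\C)/(\eps\text{-acyclics}),\qquad
\Dp:=K(\Proj A)/(\eps\text{-acyclics}).
\]
We write $\thick{S}$ for the thick subcategory of $D^b(\R)$ generated by $S$,
and $D(A)$ for $D(A\text{-Mod})$. A stratum $\R_\la$ of $\R$ is
\emph{positive} or \emph{negative} according to the sign $\eps(\la)$.

\begin{theorem}[Derived Ringel duality]\label{A}
The functor $F$ induces a triangulated equivalence
\[
\Di\stackrel{\sim}{\longrightarrow}\Dp,
\]
taking an injective resolution of any $V\in\nabla_\eps(\R)$ to a projective
resolution of $FV$. These categories are compactly generated, and their compact
objects form the category $\thick{\Delta_\eps(\R)}$. They contain $D^+(\C)$ and
$D^-(A)$ as full subcategories, and have $D(\C)$ and $D(A)$ as Verdier
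quotients. Moreover, if $\R$ is lower finite:
\begin{enumerate}
\item $\Di=K(\Inj\C)$ if and only if all positive strata of $\R$ have finite
global dimension;
\item $\Dp=D(A)$ if and only if all negative strata of $\R$ have finite global
dimension.
\end{enumerate}
\end{theorem}

In particular, $K(\Inj\C)\simeq D(A)$ for every lower finite highest weight
category. Next we turn to the ordinary derived functor $\RF:D(\C)\to D(A)$.

\begin{definition}
An object $M\in\R$ is \emph{$\Ext$-nilpotent} if, for every sequence of objects
$M=M_0,M_1,M_2,\dots$ of $\R$ and classes $\xi_n\in\Ext^1(M_{n-1},M_n)$, the
Yoneda product $\xi_n\cdots\xi_1$ is zero for some $n$.
\end{definition}

We need the following two properties of $\R$.
\begin{itemize}
\item[(C)] For every $M\in\R$ there is a bounded complex $U$ of $\eps$-tilting
objects and a morphism $U\to M$ in $D^b(\R)$ inducing an epimorphism
$H^0(U)\to M$.
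\item[(N)] Every $\eps$-tilting object $T_\eps(b)$ is $\Ext$-nilpotent.
\end{itemize}

\begin{theorem}[Ordinary derived categories]\label{B}\leavevmode
\begin{enumerate}
\item $\RF:D(\C)\to D(A)$ is fully faithful if and only if {\rm(C)} holds. This
is so whenever $\R$ is lower finite with negative strata of finite global
dimension.
\item $\RF:D(\C)\to D(A)$ is an equivalence if and only if {\rm(C)} and
{\rm(N)} hold.
\item For any one of $*\in\{b,+,-\}$, the functor $\RF$ restricts to an
equivalence $D^*(\C)\to D^*(A)$ if and only if {\rm(C)} holds and
$\sup_{b\in\B}\pd T_\eps(b)<\infty$.
\end{enumerate}
\end{theorem}

In the lower finite case, the criterion can be put in terms of the strata and
the standard objects. By a \emph{truncation} of $\R$ we mean the Serre
subcategory $\Rd$ attached to a lower set $\Ld\subseteq\Lambda$. We allow
$\Ld=\Lambda$, and call the truncation \emph{finite} if $\Ld$ is finite. A
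finite Abelian category is \emph{Gorenstein} if its injectives have finite
projective dimension and its projectives have finite injective dimension. We
call it \emph{Gorenstein-symmetric} unless the first of these conditions holds
and the second fails.

\begin{theorem}[Criterion in terms of strata]\label{C}
For lower finite $\R$, the following are equivalent:
\begin{itemize}
\item[(i)] the derived Ringel duality functor of every truncation of $\R$ is an
equivalence of unbounded derived categories;
\item[(ii)] all negative strata are Gorenstein, and {\rm(N)} holds;
\item[(iii)] all negative strata are Gorenstein, every standard object
$\Delta(b)$ is $\Ext$-nilpotent, and for $b,c\in\B$ with $\eps(\rho(c))=-$ we
have $\Ext^n(\bar\Delta(c),\Delta(b))=0$ for $n\gg0$.
\end{itemize}
If all negative strata are Gorenstein-symmetric, these are also equivalent to
each of the following:
\begin{itemize}
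\item[(iv)] $\RF:D(\C)\to D(A)$ is an equivalence;
\item[(v)] {\rm(N)} holds.
\end{itemize}
\end{theorem}

Over a local finite-dimensional algebra, finite-dimensional modules of finite
projective dimension are projective. Hence, all five conditions are equivalent
for every $\eps$-highest weight category. When $\R$ is finite,
``$\Ext$-nilpotent'' just means ``of finite projective dimension'', so even
there we obtain a necessary and sufficient condition in place of the hypothesis
of \cite[Th.~4.16]{BS}. The implication (v)$\Rightarrow$(iv) requires the
symmetry hypothesis, as one sees from the case of a single stratum. We do not
know whether (iv)$\Rightarrow$(i) requires it.

Our last result identifies the posets for which nothing goes wrong in passing
from finite truncations to the whole category.

\begin{theorem}[Chain conditions]\label{D}
Let $\Lambda$ be a lower finite poset.
\begin{enumerate}
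\item Suppose that $\Lambda$ has no infinite ascending chain, and that $\R$ is
a lower finite $\eps$-stratified category with poset $\Lambda$. If
Theorem~\ref{C}(i) holds for the finite truncations of $\R$, e.g., if the
negative strata have finite global dimension, then it holds for all
truncations.
\item The functor $\RF$ is an equivalence $D(\C)\to D(A)$ for every lower
finite highest weight category with poset $\Lambda$ if and only if $\Lambda$
has no infinite ascending chain.
\item It is an equivalence $D^b(\C)\to D^b(A)$ for every such category if and
only if the lengths of chains in $\Lambda$ are bounded.
\end{enumerate}
\end{theorem}

In \S\ref{eg4}, we show that $\RF$ is fully faithful but not an equivalence for
rational representations of semisimple groups in positive characteristic. We
also note in \S\ref{eg2} that the $\eps$T-conjecture \cite[Conj.~4.15]{BS}
needs to be modified.

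\smallskip

We end the introduction with some comments on earlier work. For semi-infinite
\emph{highest weight} categories, the equivalence
$D^b(\R)\simeq K^b(\proj A)$ appears in Flake and Gruber \cite[\S2.4]{FG}; see
also Zhu \cite{Z} for modular category $\mathcal O$. It is the restriction of
Theorem~\ref{A} to compact objects in that case. For finite categories with
mixed signs, $T$ is a Wakamatsu tilting module which need not be tilting; see
\cite[\S4.2, \S6.1]{BS} and Adachi and Tsukamoto \cite{AT}.

The mechanism behind the equivalence in Theorem~\ref{A} is the $\infty$-tilting
correspondence of Positselski and \v S\v tov\'\i\v cek \cite{PS1}, to which
\cite{BS} refers for strata of infinite global dimension. Our contribution
there is to identify suitable tilting and cotilting classes in the
semi-infinite setting, and to describe the resulting triangulated category. The
construction of compact objects from coresolutions is modelled on arguments of
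Krause \cite{K} and J\o rgensen \cite{Jo}. For finite $\R$, parts (2) and (3)
of Theorem~\ref{B} amount to classical tilting theory \cite{H,Ri}, and the
sufficiency in part (3) is close to the derived equivalence for $n$-tilting
objects in \cite{PS2}. Finally, for modules over a Noetherian ring, acyclic
complexes of injectives are all contractible precisely when finitely generated
modules have finite projective dimension \cite{II}. Theorem~\ref{nil} below
shows that $\Ext$-nilpotence is the correct substitute when there are not
enough projectives.

\section{Some finiteness properties on derived categories}

All categories and functors are $\kk$-linear. Unadorned $\Hom$ and $\Ext$ are
taken in $\C$. We abbreviate $\X:=\Delta_\eps(\R)$, and write $\T$ for the
category of $\eps$-tilting objects of $\R$.

\subsection{Stratified categories}\label{recall}
The irreducible objects of $\R$ are $L(b)$ for $b\in\B$, and the function
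$\rho:\B\to\Lambda$ has finite fibers $\B_\la$. The stratum $\R_\la$ is the
Serre quotient $\R_{\leq\la}/\R_{<\la}$. The quotient functor $j^\la$ has left
and right adjoints $j^\la_!$ and $j^\la_*$. For $b\in\B_\la$, let $P_\la(b)$
and $I_\la(b)$ be a projective cover and an injective hull of
$L_\la(b):=j^\la L(b)$. Set
\[
\Delta(b):=j^\la_!P_\la(b),\quad \bar\Delta(b):=j^\la_!L_\la(b),\quad
\nabla(b):=j^\la_*I_\la(b),\quad \bar\nabla(b):=j^\la_*L_\la(b).
\]
The pair $(\Delta_\eps(b),\nabla_\eps(b))$ is $(\Delta(b),\bar\nabla(b))$ if
$\eps(\la)=+$, and $(\bar\Delta(b),\nabla(b))$ if $\eps(\la)=-$. Objects with a
finite flag by these form the subcategories $\Delta_\eps(\R)$ and
$\nabla_\eps(\R)$, whose intersection is $\T$. Its indecomposable objects are
the $T_\eps(b)$ for $b\in\B$.

In the finite and essentially finite cases, $\R$ is $\eps$-stratified if the
projective cover of each $L(b)$ has a flag with sections $\Delta_\eps(c)$ for
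$\rho(c)\geq\rho(b)$. In the lower finite case, $\Lambda$ is lower finite,
objects have finite length, and all finite truncations are finite
$\eps$-stratified categories. We use the following facts from \cite{BS}; for
the tilting-bounded essentially finite case of (T3), see \cite[\S4.3]{BS}.
\begin{itemize}
\item[(T1)] $\Ext^n(X,Y)=0$ for $X\in\X$, $Y\in\nabla_\eps(\R)$ and $n\geq1$.
Each of the two classes is the $\Ext^1$-orthogonal in $\R$ of the other. In
particular, $\X$ is closed under kernels of epimorphisms
\cite[Th.~3.11, Th.~3.14]{BS}.
\item[(T2)] Every object of $\R$ is a quotient of an object of $\X$ (a
projective of $\R$ or of a finite truncation).
\item[(T3)] Every $X\in\X$ has a coresolution $X\to T_X^\bullet$ by objects of
$\T$ with all cosyzygies in $\X$ \cite[Lem.~4.7, Th.~4.8]{BS}.
\item[(T4)] For lower finite $\R$, a truncation $\Rd$ is $\eps$-stratified,
with the same standard, costandard and tilting objects as $\R$ for labels in
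$\rho^{-1}(\Ld)$, and $D^b(\Rd)\to D^b(\R)$ is fully faithful
\cite[Th.~3.59, Cor.~4.4]{BS}.
\item[(T5)] Let $W(X)$ be the right $A$-module $\bigoplus_i\Hom(X,T_i)$. Then
$\nabla'_{-\eps}(b)$ is the restricted dual
$\bigoplus_i\Hom(\Delta_\eps(b),T_i)^*$ of $W(\Delta_\eps(b))$
\cite[Th.~4.10, \S4.4, Th.~4.34]{BS}.
\item[(T6)] For finite $\R$, all objects of $\X$ have finite projective
dimension if and only if all negative strata have finite global dimension, if
and only if all objects of $\X$ have finite coresolutions by $\T$. All objects
of $\nabla_\eps(\R)$ have finite injective dimension if and only if all
positive strata have finite global dimension \cite[Lem.~3.23, Cor.~4.13]{BS}.
\end{itemize}
Since $\T$ is Karoubian and self-orthogonal, $K^b(\T)$ is identified with
$\thick{\T}$.

\begin{lemma}\label{cores}
Suppose that $\R$ is lower finite, and that $X\in\X$ belongs to a finite
truncation $\Rd$. The following are equivalent:
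\begin{itemize}
\item[(i)] $X$ has a finite coresolution by $\eps$-tilting objects of $\Rd$;
\item[(ii)] $X\in\thick{\T}$;
\item[(iii)] for each $c\in\B$ we have $\Ext^n(\Delta_\eps(c),X)=0$ for
$n\gg0$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) follows from (T1).
Assume (iii), and apply (T3) in $\Rd$. The $d$th cosyzygy $X^d$ satisfies
$\Ext^1(\Delta_\eps(c),X^d)\cong\Ext^{d+1}(\Delta_\eps(c),X)$. For large $d$,
this vanishes for each of the finitely many $c\in\rho^{-1}(\Ld)$. Then $X^d$ is
$\eps$-tilting by (T1).
\end{proof}

\subsection{Compact objects}\label{compact}
The Grothendieck category $\C$ is locally Noetherian. So direct sums of
injectives are injective, $D^b(\R)$ is a full subcategory of $D(\C)$, and
$\Ext^n(M,?)$ commutes with direct limits for $M\in\R$. We define $\pd M$ to be
the supremum of the $n$ with $\Ext^n(M,?)\neq0$. In the lower finite case, this
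is the supremum of the projective dimensions of $M$ in the finite truncations
containing it.

By \cite[Lem.~2.1, Prop.~2.3]{K}, the category $K(\Inj\C)$ is compactly
generated, and taking injective resolutions $M\mapsto\inj M$ identifies
$D^b(\R)$ with its compact objects. Moreover, for $M\in\R$ and any complex $I$
of injectives,
\begin{equation}\label{krause}
\Hom_{K(\Inj\C)}(\inj M,I[n])\cong H^n\Hom(M,I).
\end{equation}

We also need Neeman's localization theorem
\cite[\S\S1--2]{N1}, \cite[Th.~2.1, Th.~4.1]{N2}. Let $S$ be a set of compact
objects in a triangulated category $\mathcal U$ with coproducts. Let $\Loc(S)$
be the localizing subcategory that it generates, and let $S^\perp$ consist of
the objects $Y$ with $\Hom_{\mathcal U}(X,Y[n])=0$ for all $X\in S$ and all
$n$. Then:
\begin{itemize}
\item the quotient functor $\mathcal U\to\mathcal U/S^\perp$ preserves
coproducts, and is bijective on morphisms out of objects of $\Loc(S)$;
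\item it restricts to an equivalence $\Loc(S)\simeq\mathcal U/S^\perp$;
\item $\Loc(S)$ is compactly generated, and its compact objects form the thick
subcategory generated by $S$.
\end{itemize}

\begin{lemma}\label{lift}
Let $p:Y\to Z$ be an epimorphism in $\C$, and let $f:M\to Z$ be a morphism with
$M\in\R$. There is an epimorphism $\pi:X\to M$ with $X\in\X$ such that $f\pi$
factors through $p$.
\end{lemma}

\begin{proof}
The pullback $Y\times_ZM$ maps onto $M$, and is the directed union of its
subobjects of finite length. One of these maps onto $M$. Now apply (T2).
\end{proof}

\subsection{Nilpotent objects}

\begin{theorem}[Homological criterion for $\Ext$-nilpotence]\label{nil}
An object $M\in\R$ is $\Ext$-nilpotent if and only if $\Hom(M,I)$ is acyclic
for every acyclic complex $I$ of injectives in $\C$.
\end{theorem}

\begin{proof}
Suppose that $M$ is $\Ext$-nilpotent and $I$ is acyclic. After shifting, it
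suffices to show that any $f_0:M_0:=M\to Z^0(I)$ has zero class in
$H^0\Hom(M,I)$. Suppose that we have constructed
$f_{n-1}:M_{n-1}\to Z^{1-n}(I)$. The differential $I^{-n}\to Z^{1-n}(I)$ is an
epimorphism. So Lemma~\ref{lift} gives a short exact sequence
\[
\xi_n:\qquad 0\to M_n\to N_n\stackrel{\pi}{\to}M_{n-1}\to0
\]
in $\R$ and a morphism $g:N_n\to I^{-n}$ with $dg=f_{n-1}\pi$. The restriction
of $g$ is a morphism $f_n:M_n\to Z^{-n}(I)$. By construction, the connecting
homomorphism
\[
H^{-n}\Hom(M_n,I)\to H^{1-n}\Hom(M_{n-1},I)
\]
sends $[f_n]$ to $\pm[f_{n-1}]$. Under \eqref{krause}, this homomorphism is
composition with $\pm\xi_n$. Hence, $[f_0]$ factors through
$\xi_n\cdots\xi_1$ for every $n$, and it is zero.

Conversely, suppose that there is a sequence $(\xi_n)$ starting at $M$ with all
products non-zero. Let $I$ be the homotopy colimit in $K(\Inj\C)$ of
\[
\inj M_0\to\inj M_1[1]\to\inj M_2[2]\to\cdots.
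\]
Cohomology commutes with coproducts, and direct limits in $\C$ are exact, so
$H^m(I)\cong\varinjlim_nH^m(M_n[n])=0$ for all $m$. On the other hand, $\inj M$
is compact, so $H^0\Hom(M,I)\cong\varinjlim_n\Ext^n(M,M_n)$. This is non-zero.
\end{proof}

\begin{corollary}\label{nilcor}\leavevmode
\begin{enumerate}
\item If $M\in\R$ belongs to the thick subcategory generated by some
$\Ext$-nilpotent objects, then $M$ is $\Ext$-nilpotent.
\item Objects of finite projective dimension are $\Ext$-nilpotent. The converse
holds if $\R$ has enough projectives.
\item Suppose that $\R$ is lower finite and $M$ is $\Ext$-nilpotent. Then $M$
is $\Ext$-nilpotent in every truncation containing it. Hence, it has finite
projective dimension in every finite truncation containing it.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from the theorem and \eqref{krause}. The first assertion of
(2) is clear. For the converse, take the $\xi_n$ to be the short exact
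sequences making up a projective resolution of $M$. If $\xi_n\cdots\xi_1=0$
then $\xi_n$ splits, by dimension shifting. Part (3) follows from (T4) and (2).
\end{proof}

\section{Derived Ringel duality}

\subsection{Filtered objects of infinite length}
As each $T_i$ has finite length, $F$ commutes with direct sums. So it restricts
to an equivalence $\Add\T\simeq\Proj A$ with quasi-inverse $F^*$, where
$\Add\T$ consists of the summands of direct sums of objects of $\T$. For
$X\in\X$ and a projective $A$-module $P$, there is a natural isomorphism
\begin{equation}\label{tensor}
\Hom(X,F^*P)\cong W(X)\otimes_AP.
\end{equation}
Indeed, the natural map from right to left is bijective for $P=FT_i$, and both
sides commute with direct sums. Introduce the full subcategories
\begin{align*}
\E&:=\{E\in\C\mid\Ext^n(X,E)=0\text{ for all }X\in\X,\ n\geq1\},\\
\E'&:=\{V\in A\text{-Mod}\mid\Tor^A_n(W(X),V)=0\text{ for all }X\in\X,\ n\geq1\}.
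\end{align*}
Both are closed under extensions, summands and direct sums. The category $\E$
is closed under cokernels of monomorphisms, and it contains $\Inj\C$, $\Add\T$
and $\nabla_\eps(\R)$. The functor $W$ is exact on $\X$ by (T1). So (T5) shows
that $V\in\E'$ if and only if $\Ext^n_A(V,\nabla'_{-\eps}(b))=0$ for all
$b\in\B$ and $n\geq1$.

\begin{lemma}\label{ext1}\leavevmode
\begin{enumerate}
\item If $\Ext^1(X,E)=0$ for all $X\in\X$ then $E\in\E$.
\item If $Y$ is a complex in $\C$ with $H^n\Hom(X,Y)=0$ for all $X\in\X$ then
$H^n(Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\xi\in\Ext^n(X,E)$ with $n\geq2$, and represent it by a morphism
$X\to Z^n(\inj E)$. By Lemma~\ref{lift}, there is an epimorphism $\pi:X_1\to X$
with $X_1\in\X$ and $\pi^*\xi=0$. So $\xi$ comes from
$\Ext^{n-1}(\ker\pi,E)$. As $\ker\pi\in\X$, this is zero by induction on $n$.

(2) By (T2), $Z^n(Y)$ is the sum of the images of morphisms from objects of
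$\X$. Each of these morphisms factors through $Y^{n-1}$.
\end{proof}

The next theorem extends the equivalence between categories of objects with
ascending flags in \cite[Th.~4.25]{BS}, by allowing infinite multiplicities. In
the language of \cite{PS1}, it identifies $\E$ as an $\infty$-tilting class and
$\E'$ as the corresponding cotilting class.

\begin{theorem}[Ringel duality for exact categories]\label{exact}
The functors $F$ and $F^*$ restrict to quasi-inverse equivalences of exact
categories between $\E$ and $\E'$.
\end{theorem}

\begin{proof}
Take $E\in\E$, and let $t:\bigoplus_iT_i\otimes\Hom(T_i,E)\to E$ be the
evaluation map. For $X\in\X$, any morphism $X\to E$ extends to $T^0_X$ by (T3),
hence, it factors through $t$. It follows that $t$ is an epimorphism and
$\Ext^1(X,\ker t)=0$. So $\ker t\in\E$ by Lemma~\ref{ext1}(1). Iterating, we
obtain a resolution $Y_\bullet\to E$ by objects of $\Add\T$ with all syzygies
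in $\E$. It remains exact under every $\Hom(X,?)$, in particular under $F$.
Thus, $FY_\bullet$ is a projective resolution of $FE$, and \eqref{tensor} gives
$FE\in\E'$. The counit $F^*FE\to E$ is an isomorphism since $F^*$ is right
exact.

Conversely, take $V\in\E'$ with projective resolution $P_\bullet$, and put
$Y_\bullet:=F^*P_\bullet$. By \eqref{tensor}, $H_n\Hom(X,Y_\bullet)=0$ for
$X\in\X$ and $n\geq1$. By Lemma~\ref{ext1}(2), $Y_\bullet$ is a resolution of
$F^*V$, that is, the higher left derived functors of $F^*$ vanish on $V$. For
$n\geq2$, the kernel $Z_n$ of $Y_n\to Y_{n-1}$ satisfies
\[
\Ext^1(X,Z_n)\cong H_{n-1}\Hom(X,Y_\bullet)=0,
\]
so $Z_n\in\E$. Taking cokernels, we deduce that the remaining syzygies and
$F^*V$ lie in $\E$ too. Hence, $F$ preserves the exactness of
$Y_\bullet\to F^*V\to0$, and the unit $V\to FF^*V$ is an isomorphism. We have
seen along the way that $F$ is exact on $\E$ and $F^*$ is exact on $\E'$.
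\end{proof}

\subsection{The derived equivalence}
Call a complex $Y$ of objects of $\E$ \emph{$\eps$-acyclic} if
$\Hom(\Delta_\eps(b),Y)$ is acyclic for all $b\in\B$. Equivalently, $\Hom(X,Y)$
is acyclic for all $X\in\X$. For an acyclic complex $Y$ in $\E$ we have
$\Ext^1(X,Z^n(Y))\cong H^{n+1}\Hom(X,Y)$. So Lemma~\ref{ext1} shows that $Y$ is
$\eps$-acyclic if and only if it is acyclic with cycles in $\E$. Therefore, the
quotient of $K(\E)$ by the $\eps$-acyclic complexes is the derived category
$D(\E)$ of the exact category $\E$. By \eqref{tensor} and (T5), a complex $P$
of projective $A$-modules is $\eps$-acyclic if and only if $F^*P$ is.

\begin{theorem}\label{three}
In the diagram
\[
\Di\longrightarrow D(\E)\stackrel{F}{\longrightarrow}D(\E')\longleftarrow\Dp,
\]
whose outer functors are induced by inclusions, all three functors are
equivalences.
\end{theorem}

\begin{proof}
The middle functor is an equivalence by Theorem~\ref{exact}.

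\step{1} \emph{For $X\in\X$ and any complex $Y$ in $\E$, restriction to $X$ is
an isomorphism $\Hom_{K(\E)}(T_X^\bullet,Y[n])\cong H^n\Hom(X,Y)$.}
The cone $N$ of $X\to T_X^\bullet$ is acyclic and bounded below, with cycles in
$\X$. We must show that any chain map $f$ from $N$ to a complex $Y$ in $\E$ is
null-homotopic. We construct maps $h^m:N^m\to Y^{m-1}$ by increasing induction.
If $f^{m-1}=dh^{m-1}+h^md$ then $f^m-dh^m$ vanishes on the image of $N^{m-1}$,
so it factors through $Z^{m+1}(N)$. As $\Ext^1(Z^{m+2}(N),Y^m)=0$, it extends
to a map $h^{m+1}:N^{m+1}\to Y^m$, as required.

\step{2} \emph{The right hand functor is an equivalence.}
By Step~1, the complexes $T_X^\bullet$ for $X\in\X$ are compact in both $K(\E)$
and $K(\Add\T)$. In each of these categories, their right orthogonal consists
of the $\eps$-acyclic complexes. They generate the same localizing subcategory
in both. By Neeman's theorem, this subcategory maps by equivalences onto
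$K(\Add\T)/(\eps\text{-acyclics})$ and onto $D(\E)$. So the natural functor
between these two quotients is an equivalence. Now apply $F$.

\step{3} \emph{The left hand functor $\Phi$ is an equivalence.}
By \eqref{krause} and Neeman's theorem, $\Di$ is compactly generated by the
objects $\inj X$ for $X\in\X$. The functor $\Phi$ preserves coproducts. The
identity of $X$ extends to a quasi-isomorphism $T_X^\bullet\to\inj X$. Its cone
is a bounded below acyclic complex in $\E$, so it has cycles in $\E$. Hence,
$\Phi(\inj X)\cong T_X^\bullet$. For any complex $I$ of injectives, restriction
to $X$ identifies both sides of
\[
\Phi:\Hom_{\Di}(\inj X,I)\to\Hom_{D(\E)}(\inj X,I)
\]
with $H^0\Hom(X,I)$, by \eqref{krause} and Step~1. So this map is bijective.
The objects $J$ such that $\Phi$ is bijective on $\Hom(J,I)$ for all $I$ form a
localizing subcategory. Thus, $\Phi$ is fully faithful. Its essential image is
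a localizing subcategory containing the generators $T_X^\bullet$ of $D(\E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The equivalence comes from Theorem~\ref{three}. For $V\in\E$, the maps
$V\to\inj V$ and $P_\bullet\to FV$ defining injective and projective
resolutions are isomorphisms in $D(\E)$ and $D(\E')$, respectively. Neeman's
theorem and \S\ref{compact} identify the compact objects of $\Di$ with
$\thick{\X}$. An $\eps$-acyclic complex of injectives is acyclic by
Lemma~\ref{ext1}(2). An $\eps$-acyclic complex $P$ of projectives is acyclic
because $P\cong\bigoplus_i\Hom(T_i,F^*P)$. So $D(\C)$ and $D(A)$ are further
Verdier quotients. Bounded below complexes of injectives are right orthogonal
to acyclic complexes, and bounded above complexes of projectives are left
orthogonal to them. This gives the embeddings of $D^+(\C)$ and $D^-(A)$.

Now let $\R$ be lower finite. By Neeman's theorem, $\Di=K(\Inj\C)$ if and only
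if $\thick{\X}=D^b(\R)$. If this holds, then $\Ext^n(M,\nabla_\eps(c))=0$ for
$n\gg0$ for any given $M\in\R$ and $c\in\B$. So the objects $\nabla_\eps(c)$
have finite injective dimension in each finite truncation, and the positive
strata have finite global dimension by (T6). Conversely, suppose that they do,
and take $M$ in a finite truncation $\Rd$. By (T6) and (T1), a sufficiently
high syzygy of $M$ in $\Rd$ lies in $\X$. So do the projectives of $\Rd$.
Hence, $M\in\thick{\X}$, which proves (1).

Under the equivalence $\Dp\simeq D(\E)$, the acyclic complexes of projectives
correspond to the objects of $\T^\perp$. So $\Dp=D(A)$ if and only if $\T$
generates $D(\E)$, that is, $\thick{\T}=\thick{\X}$. Now (2) follows from
Lemma~\ref{cores} and (T6).
\end{proof}

\section{Ordinary derived categories}

\subsection{Covering and nilpotence}
We compute $\RF$ using K-injective complexes of injectives. We compute its left
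adjoint $\LF$ using semifree complexes of $A$-modules. Such a complex is the
directed union of bounded subcomplexes of finitely generated projectives.

\begin{proof}[Proof of Theorem~\ref{B}]
For a complex $Y$ in $\E$, consider the properties
\[
(\alpha)\quad Y\text{ is acyclic};\qquad\qquad
(\beta)\quad FY\text{ is acyclic}.
\]
Each depends only on the isomorphism class of $Y$ in $D(\E)$. So, by
Theorem~\ref{three}, an implication between them holds for all $Y$ as soon as
it holds for complexes of injectives. In particular, Theorem~\ref{nil} shows
that (N) holds if and only if $(\alpha)\Rightarrow(\beta)$.

\step{1} \emph{If {\rm(C)} holds then $(\beta)\Rightarrow(\alpha)$.}
Let $I$ be a complex of injectives with $FI$ acyclic. By \eqref{krause}, there
are no non-zero morphisms $\inj U\to I$ in $K(\Inj\C)$ for $U\in\thick{\T}$.
Suppose that $H^0(I)\neq0$. Choose a subobject $M\subseteq Z^0(I)$ of finite
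length with non-zero image in $H^0(I)$, and choose $U\to M$ as in (C). The
composite $\inj U\to\inj M\to I$ is non-zero on $H^0$, a contradiction. The
same applies to all shifts of $I$.

\step{2} \emph{If $(\beta)\Rightarrow(\alpha)$ then $\RF$ is fully faithful.}
Let $I$ be any complex of injectives and $P\to FI$ be a semifree resolution. As
$FF^*P\cong P$, the cone of the adjoint map $F^*P\to I$ satisfies $(\beta)$.
Hence,
\begin{equation}\label{counit}
F^*P\to I\text{ is a quasi-isomorphism.}
\end{equation}
For K-injective $I$, this says that the counit $\LF\,\RF(I)\to I$ is
invertible.

\step{3} \emph{If $\RF$ is fully faithful on $D^b(\C)$ then {\rm(C)} holds.}
Take $M\in\R$ and a semifree resolution $P\to F(\inj M)$. For every injective
$J\in\C$ and every $n$, the counit $F^*P\to\inj M$ induces a bijection on
$\Hom_{D(\C)}(?,J[n])$. So it is a quasi-isomorphism. Write $P$ as a directed
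union of bounded complexes $P_\omega$ of finitely generated projectives. Then
$M\cong\varinjlim H^0(F^*P_\omega)$. As $M$ has finite length, some
$H^0(F^*P_\omega)\to M$ is an epimorphism. We take $U:=F^*P_\omega$.

Steps 1--3 prove the first assertion of (1). For the second, (T6) gives
$\X\subseteq\thick{\T}$, so (C) follows from (T2).

\step{4} \emph{Proof of {\rm(2)}.}
By (1), we may assume that (C) holds and $\RF$ is fully faithful. Then $\RF$ is
an equivalence if and only if $\LF$ kills no non-zero object, because $\LF$
kills the cone of the unit. Suppose that (N) holds. If $P$ is semifree and
$F^*P$ is acyclic, then so is $FF^*P\cong P$, as required. Conversely, suppose
that $\RF$ is an equivalence, and let $I$ be an acyclic complex of injectives.
With $P$ as in Step~2, the complex $F^*P$ is acyclic by \eqref{counit}. Hence,
$P$ and $FI$ are acyclic. This shows that (N) holds.

\step{5} \emph{Sufficiency in {\rm(3)}.}
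Assume (C), and that $d:=\sup_b\pd T_\eps(b)$ is finite. Then $\RF$ is an
equivalence of unbounded derived categories by (2). We always have
$\RF(D^{\geq0})\subseteq D^{\geq0}$ and $\LF(D^{\leq0})\subseteq D^{\leq0}$. If
$I$ is a complex of injectives without cohomology in positive degrees, then
$H^n\Hom(T_i,I)\cong\Ext^n(T_i,Z^0(I))$ for $n\geq1$. So
$\RF(D^{\leq0})\subseteq D^{\leq d}$. For $V\in D^{\geq0}(A)$ and
$Y\in D^{<-d}(\C)$, it follows that
\[
\Hom_{D(\C)}(Y,\LF V)\cong\Hom_{D(A)}(\RF Y,V)=0.
\]
Thus, $\LF(D^{\geq0})\subseteq D^{\geq-d}$. Both functors therefore preserve
each of $D^b$, $D^+$ and $D^-$.

\step{6} \emph{Necessity in {\rm(3)}.}
Property (C) holds by Step~3. Suppose first that $*\in\{b,-\}$. If the numbers
$\pd T_\eps(b)$ were unbounded, we could choose $M_n\in\C$ such that $\RF(M_n)$
has cohomology in some degree $\geq n$. Then $\RF(\bigoplus_nM_n)$ would not be
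bounded above, a contradiction.

Now let $*=+$, and let $H$ be a quasi-inverse to $\RF$ on $D^+$. There is some
$d$ such that $H(D^{\geq0})\subseteq D^{\geq-d}$. Otherwise, choose
$V_n\in D^{\geq0}(A)$ with $HV_n\notin D^{\geq-n}$; each $HV_n$ is a summand of
the bounded below complex $H(\bigoplus_nV_n)$, which is absurd. For $M\in\C$,
put $Q:=\tau_{>d}\RF(M)$. Then $HQ\in D^{\geq1}$, so
$\Hom(\RF M,Q)\cong\Hom(M,HQ)=0$. In particular the truncation map is zero,
which forces $Q=0$. This proves that $\pd T_i\leq d$ for all $i$.
\end{proof}

\subsection{Gorenstein strata}
Suppose for the moment that $\R$ is finite. A morphism $U\to P$ to a projective
which is surjective on $H^0$ splits in $D^b(\R)$. So (C) says that all
projectives lie in $\thick{\T}$, while (N) says that $\T$ consists of perfect
complexes. Thus, $\RF$ is an equivalence if and only if $\thick{\T}$ is the
category of perfect complexes. In that case we say that $T$ is a
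\emph{tilting module}.

Let $\la\in\Lambda$ be maximal. Let $\Rd$ be the truncation to
$\Lambda\setminus\{\la\}$, and $j:\R\to\R_\la$ be the quotient functor. The
following facts come from \cite[Th.~3.17, Th.~3.18, Cor.~3.19, Th.~4.2]{BS}.
For $X\in\X$, there is a short exact sequence
\begin{equation}\label{ses}
0\to j_!jX\to X\to i^*X\to0
\end{equation}
with $i^*X\in\Delta_\eps(\Rd)$. For $M\in\Rd$, $N\in\R$ and $n\geq0$, we have
\begin{equation}\label{exts}
\Ext^n_\R(X,M)\cong\Ext^n_{\Rd}(i^*X,M),\qquad
\Ext^n_\R(j_!jX,N)\cong\Ext^n_{\R_\la}(jX,jN).
\end{equation}
For $b\in\B_\la$, the object $j_!P_\la(b)=\Delta(b)$ is projective in $\R$. If
$\eps(\la)=+$ then $jX$ is projective and $jT_\eps(b)\cong P_\la(b)$. If
$\eps(\la)=-$ then $j_!$ is exact and $jT_\eps(b)\cong I_\la(b)$. For
$b\notin\B_\la$, we have $jT_\eps(b)=0$.

\begin{lemma}\label{top}
In this situation, assume that $T$ has finite projective dimension, and that an
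$\eps$-tilting generator of $\Rd$ is a tilting module for $\Rd$.
\begin{enumerate}
\item If $\eps(\la)=-$ then the injectives of $\R_\la$ have finite projective
dimension.
\item $T$ is a tilting module if and only if either $\eps(\la)=+$ or $\R_\la$
is Gorenstein.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\in\X$ be of finite projective dimension. By \eqref{exts}, $i^*X$ has
finite projective dimension in $\Rd$. So $i^*X\in\thick{\T}$ by the assumption
on $\Rd$; in particular, it has finite projective dimension in $\R$. Using
\eqref{ses} and \eqref{exts} once more, we obtain the following.
\begin{itemize}
\item[(a)] $jX$ has finite projective dimension in $\R_\la$.
\item[(b)] $X\in\thick{\T}$ if and only if $j_!jX\in\thick{\T}$.
\end{itemize}
Part (1) is (a) for $X=T_\eps(b)$.

Suppose that $T$ is a tilting module and $\eps(\la)=-$. For $b\in\B_\la$, apply
the exact functor $j$ to $\Delta(b)\in\thick{\T}$. This shows that $P_\la(b)$
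has finite injective dimension. With (1), it follows that $\R_\la$ is
Gorenstein.

Conversely, suppose that $\eps(\la)=+$ or $\R_\la$ is Gorenstein. By (b), the
objects $j_!jT_\eps(b)$ for $b\in\B_\la$ lie in $\thick{\T}$. If $\eps(\la)=+$,
these are the objects $\Delta(b)$. If $\eps(\la)=-$, they are the objects
$j_!I_\la(b)$, and applying $j_!$ to a finite injective resolution of
$P_\la(b)$ again gives $\Delta(b)\in\thick{\T}$. Now let $P\in\R$ be
projective. Either $jP$ is projective, or $j_!$ is exact and $jP$ has a finite
projective resolution by (a). In both cases,
$j_!jP\in\thick{\Delta(b)\mid b\in\B_\la}\subseteq\thick{\T}$. So
$P\in\thick{\T}$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
\step{1} \emph{If {\rm(N)} holds and the negative strata are
Gorenstein-symmetric, then they are Gorenstein and {\rm(i)} holds.}
By Corollary~\ref{nilcor}(3), an $\eps$-tilting generator of a finite
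truncation $\Rd$ has finite projective dimension in $\Rd$. Induction on
$|\Ld|$, using both parts of Lemma~\ref{top}, shows that it is a tilting module
and that the negative strata of $\Rd$ are Gorenstein. Now consider an arbitrary
truncation. Each of its objects is a quotient of a projective in a finite
truncation contained in it, so it satisfies (C). It satisfies (N) by
Corollary~\ref{nilcor}(3). Theorem~\ref{B}(2) gives (i).

This proves (ii)$\Rightarrow$(i), since Gorenstein categories are
Gorenstein-symmetric. It also proves (v)$\Rightarrow$(ii) under the additional
hypothesis. The implication (i)$\Rightarrow$(iv) is trivial, and
(iv)$\Rightarrow$(v) follows from Theorem~\ref{B}(2).

\step{2} \emph{{\rm(i)} implies {\rm(ii)} and {\rm(iii)}.}
Property (N) holds by Theorem~\ref{B}(2). For any $\la$, the $\eps$-tilting
generators of $\R_{\leq\la}$ and $\R_{<\la}$ are tilting modules. So negative
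strata are Gorenstein by Lemma~\ref{top}(2). For $b\in\B_\la$, the object
$\Delta(b)$ is projective in $\R_{\leq\la}$, hence, it lies in $\thick{\T}$. It
is $\Ext$-nilpotent by Corollary~\ref{nilcor}(1), and the $\Ext$-vanishing in
(iii) follows from Lemma~\ref{cores}.

\step{3} \emph{{\rm(iii)} implies {\rm(ii)}.}
Let $\mathcal S:=\thick{\Delta(b)\mid b\in\B}$. For all $b,c\in\B$, we have
$\Ext^n(\Delta_\eps(c),\Delta(b))=0$ for $n\gg0$. This is assumed if $c$ labels
an object of a negative stratum. Otherwise, it holds because
$\Delta_\eps(c)=\Delta(c)$ has finite projective dimension in a finite
truncation containing both objects. The same vanishing therefore holds with
$\Delta(b)$ replaced by any object of $\mathcal S$.

We show by induction on $\la$ that $T_\eps(b)\in\mathcal S$ for $b\in\B_\la$.
Consider the sequence \eqref{ses} for $X:=T_\eps(b)$ in $\R_{\leq\la}$. Its
left hand term lies in $\mathcal S$. Indeed, it is $\Delta(b)$ if
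$\eps(\la)=+$; otherwise, it is the image of $I_\la(b)$, which has finite
projective dimension, under the exact functor $j_!$. It follows that
$\Ext^n(\Delta_\eps(c),i^*X)=0$ for $n\gg0$, for each $c\in\B$. By
Lemma~\ref{cores}, $i^*X$ has a finite coresolution by $\eps$-tilting objects
of $\R_{<\la}$. These lie in $\mathcal S$ by induction, so $X\in\mathcal S$.
Now (N) follows from Corollary~\ref{nilcor}(1).
\end{proof}

\subsection{Chain conditions}

\begin{proof}[Proof of Theorem~\ref{D}]
(1) If the negative strata have finite global dimension, the hypothesis on
finite truncations holds by (T6). In general, Theorem~\ref{C} applied to the
finite truncations gives the first and last conditions in
Theorem~\ref{C}(iii). It also shows that each $\Delta(b)$ has finite projective
dimension in every finite truncation containing it. It remains to prove that
$\Delta(b)$ is $\Ext$-nilpotent in $\R$.

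Let $\Rd$ be a finite truncation containing $\Delta(b)$, and put
$\la:=\rho(b)$. Let $\Pd(b)$ be the projective cover of $L(b)$ in $\Rd$, and
$K$ be the kernel of $\Pd(b)\to\Delta(b)$. We claim that
\begin{equation}\label{kernel}
K\in\thick{\Delta(c)\mid\rho(c)>\la}.
\end{equation}
The object $K$ has a flag with sections $\Delta_\eps(c)$ for $\rho(c)>\la$; this
is \cite[Cor.~3.19(2)]{BS} for the complement of $(-\infty,\la]$. The
projective cover of any such object is a sum of objects $\Pd(c)$ with
$\rho(c)>\la$. Its syzygy has a flag of the same kind, by (T1) and the
additivity of the multiplicities
$\dim\Hom(?,\nabla_\eps(c))$. The minimal projective resolution of $K$ in $\Rd$
is finite, so $K\in\thick{\Pd(c)\mid\rho(c)>\la}$. The claim follows by
downward induction in $\Ld$.

As $\Lambda$ has no infinite ascending chain, we may assume by Noetherian
induction that $\Delta(c)$ is $\Ext$-nilpotent whenever $\rho(c)>\la$. Let $I$
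be an acyclic complex of injectives, and take $f:\Delta(b)\to Z^0(I)$. By
Lemma~\ref{lift}, there is an epimorphism $X\to\Delta(b)$ in $\R$ whose
composite with $f$ factors through $I^{-1}$. Choose $\Rd$ to contain $X$. Then
$\Pd(b)\to\Delta(b)$ factors through $X$, so $[f]$ is killed by the second map
in the exact sequence
\[
H^{-1}\Hom(K,I)\to H^0\Hom(\Delta(b),I)\to H^0\Hom(\Pd(b),I).
\]
The first term is zero by \eqref{kernel}, Corollary~\ref{nilcor}(1) and
Theorem~\ref{nil}. So $[f]=0$, and $\Delta(b)$ is $\Ext$-nilpotent by
Theorem~\ref{nil}.

(2), (3) In a highest weight category, (C) holds by Theorem~\ref{B}(1). Also
\begin{equation}\label{sup}
\sup_\la\pd T(\la)=\sup_\la\pd\Delta(\la),
\end{equation}
since tilting objects have $\Delta$-flags and standard objects have finite
tilting coresolutions. Sufficiency in (2) is a special case of (1). Suppose
that chains in $\Lambda$ have at most $d+1$ elements. Downward induction using
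the $\Delta$-flags of projectives gives $\pd\Delta(\la)\leq d$ in every finite
truncation. So sufficiency in (3) follows from \eqref{sup} and
Theorem~\ref{B}(3). Necessity in both parts is shown by the category
$\R_\Lambda$ of \S\ref{eg3}.
\end{proof}

\section{Examples}

\subsection{A Ringel dual which is not derived equivalent}\label{eg1}
In the example of \cite[\S6.1]{BS}, the functor $\RF$ is not an equivalence,
but the other derived Ringel duality functor is one. With mixed signs, there
need be no equivalence at all. The algebra below, and the idea of comparing
Cartan matrices, are taken from Ladkani \cite[Ex.~5.3]{L}, who compared it with
a different algebra.

Let $\R$ be the category of finite-dimensional representations $(V_1,V_2)$ of
the quiver with loops $x$ at $1$ and $y$ at $2$, and an arrow $a:2\to1$,
subject to
\[
x^2=0,\qquad y^3=0,\qquad xa=0,\qquad ay=0.
\]
Order the weights so that $1>2$, and put $\eps(1)=-$, $\eps(2)=+$. Write
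$S_1:=\kk[x]/(x^2)$ and $S_2:=\kk[y]/(y^3)$. The indecomposable projectives are
$P(1)=(S_1,0)$ and $P(2)=(\kk,S_2)$, with $a(f)=f(0)$ in the latter. We have
\begin{align*}
\Delta_\eps(1)&=L(1),&\Delta_\eps(2)&=(0,S_2),\\
\nabla_\eps(1)&=I(1)=(S_1,\kk),&\nabla_\eps(2)&=L(2).
\end{align*}
The projectives visibly have flags of the required form, so $\R$ is an
$\eps$-highest weight category. Its indecomposable $\eps$-tilting objects are
\[
T_1=(S_1,S_2)\ \text{ with }a(f)=f(0)x,\qquad\qquad T_2=(0,S_2).
\]
Indeed, $T_1$ is an extension of $\Delta_\eps(2)$ by $(S_1,0)$, and an
extension of $I(1)$ by $(0,yS_2)$. Its endomorphism algebra is the local
algebra $\{(r,s)\in S_1\times S_2\mid r(0)=s(0)\}$. One computes
\[
\big(\dim\Hom(P(i),P(j))\big)_{i,j}=\begin{pmatrix}2&1\\0&3\end{pmatrix},\qquad
\big(\dim\Hom(T_i,T_j)\big)_{i,j}=\begin{pmatrix}4&3\\2&3\end{pmatrix}.
\]
These are the Gram matrices of the Euler forms $\chi$ and $\chi'$ on the
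Grothendieck groups of the perfect derived categories of $\R$ and $\R'$. In the
basis $u:=[T_1]-[T_2]$, $v:=[T_2]$, the form $\chi'$ has matrix
$\left(\begin{smallmatrix}2&0\\-1&3\end{smallmatrix}\right)$. Each of the
quadratic forms $2m^2\pm mn+3n^2$ takes the value $2$ only at $(\pm1,0)$, and
the value $3$ only at $(0,\pm1)$. So an isometry would send $[P(1)]$ to $\pm u$
and $[P(2)]$ to $\pm v$. This is impossible, because $\chi([P(1)],[P(2)])=1$
and $\chi'(u,v)=0$.

Hence, the perfect derived categories are inequivalent. By Rickard's theorem
\cite{Ri}, so are $D^b(\R)$ and $D^b(\R')$. Passing to compact objects, we
deduce the same for the unbounded derived categories and for the homotopy
categories of injectives. Theorem~\ref{A} applies nevertheless.

\subsection{The $\eps$T-conjecture}\label{eg2}
According to \cite[Conj.~4.15]{BS}, an object $T_\eps(b)$ of finite projective
dimension in a finite fully stratified category should be $+$-tilting. This is
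proved in \cite[Lem.~4.38]{BS} under a hypothesis on the strata, and some such
hypothesis is necessary. Let $\R$ be the category of representations of the
quiver $1\to2$, regarded as a fully stratified category with a single stratum,
and take $\eps=-$. The $\eps$-tilting objects are the injectives and the
$+$-tilting objects are the projectives. The simple injective has projective
dimension one, so it is a counterexample.

Theorem~\ref{C} provides a replacement in the spirit of the Wakamatsu tilting
conjecture, which motivated \cite[Conj.~4.15]{BS}: in a finite
$\eps$-stratified category with Gorenstein-symmetric negative strata, an
$\eps$-tilting generator of finite projective dimension is a tilting module.

\subsection{A test category for each poset}\label{eg3}
Let $\Lambda$ be a lower finite poset. Consider the quiver with one arrow
$\la\to\mu$ for each pair $\la<\mu$. Let $\R_\Lambda$ be the category of its
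finite-dimensional representations in which any two arrows compose to zero. The
injective hull $I(\mu)$ of $L(\mu)$ has
$I(\mu)/L(\mu)\cong\bigoplus_{\la<\mu}L(\la)$. So $\R_\Lambda$ is a lower
finite highest weight category with $\nabla(\mu)=I(\mu)$ and
$\Delta(\mu)=L(\mu)$.

The finite truncations are module categories over algebras with radical square
zero. The $\Ext$-algebra of the irreducibles over such an algebra is the path
algebra of its quiver. By (T4), the classes in $\Ext^1(L(\la_{i-1}),L(\la_i))$
attached to a chain $\la_0<\cdots<\la_n$ therefore have non-zero product.

If $\Lambda$ has an infinite ascending chain starting at $\la_0$, then
$\Delta(\la_0)$ is not $\Ext$-nilpotent. So $\RF$ is not an equivalence, by
Theorem~\ref{C}. If the lengths of chains are unbounded, then so are the
numbers $\pd\Delta(\la)$. So $\RF$ is not an equivalence of bounded derived
categories, by \eqref{sup} and Theorem~\ref{B}(3). This completes the proof of
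Theorem~\ref{D}.

For instance, let $\Lambda$ consist of a least element $0$ lying below mutually
incomparable chains, one of each finite length. Then $\RF$ is an equivalence of
unbounded derived categories, although $T(0)=L(0)$ has infinite projective
dimension. Thus, $\Ext$-nilpotence cannot be replaced by finite projective
dimension in Theorems~\ref{B} and~\ref{C}.

\subsection{Rational representations}\label{eg4}
Let $G$ be a non-trivial simply connected semisimple group over a field $\kk$
of characteristic $p>0$. The category $\R$ of its finite-dimensional rational
representations is a lower finite highest weight category \cite[\S6.4]{BS}. So
$K(\Inj\C)\simeq D(A)$ by Theorem~\ref{A}, and $\RF:D(\C)\to D(A)$ is fully
faithful by Theorem~\ref{B}(1). We show that $\RF$ is not essentially
surjective.

The Steinberg module $\mathrm{St}$ is projective over the first Frobenius
kernel $G_1$ \cite[Prop.~II.10.2]{J}. Let $K$ be the kernel of the evaluation
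map $\mathrm{St}^*\otimes\mathrm{St}\to\kk$, and consider the extensions
\[
\xi_n:\qquad 0\to K^{\otimes n}\to
\mathrm{St}^*\otimes\mathrm{St}\otimes K^{\otimes(n-1)}\to K^{\otimes(n-1)}\to0.
\]
On restriction to $G_1$, they splice to a projective resolution of $\kk$. If
some product $\xi_n\cdots\xi_1$ were zero, then $\kk$ would have finite
projective dimension over $G_1$. It would then be projective, since projective
$G_1$-modules are injective. This is impossible, as projective $G_1$-modules
have dimension divisible by $p$. So the tilting object $T(0)=\kk$ is not
$\Ext$-nilpotent, and Theorem~\ref{B}(2) gives the claim.

\begin{thebibliography}{ADL}

\bibitem[AT]{AT}
T.~Adachi and M.~Tsukamoto, Mixed standardization and Ringel duality,
arXiv:2202.06057.

\bibitem[ADL]{ADL}
I.~\'Agoston, V.~Dlab and E.~Luk\'acs, Stratified algebras,
\emph{C. R. Math. Acad. Sci. Soc. R. Can.} \textbf{20} (1998), 22--28.

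\bibitem[BS]{BS}
J.~Brundan and C.~Stroppel, Semi-infinite highest weight categories,
\emph{Mem. Amer. Math. Soc.} \textbf{293} (2024), no.~1459; arXiv:1808.08022.

\bibitem[CPS]{CPS}
E.~Cline, B.~Parshall and L.~Scott, Finite dimensional algebras and highest
weight categories, \emph{J. Reine Angew. Math.} \textbf{391} (1988), 85--99.

\bibitem[FG]{FG}
J.~Flake and J.~Gruber, Monoidal Ringel duality and monoidal highest weight
envelopes, arXiv:2512.19558.

\bibitem[H]{H}
D.~Happel, \emph{Triangulated Categories in the Representation Theory of Finite
Dimensional Algebras}, London Math. Soc. Lecture Notes 119, Cambridge
University Press, 1988.

\bibitem[II]{II}
A.~Iacob and S.~Iyengar, Homological dimensions and regular rings,
\emph{J. Algebra} \textbf{322} (2009), 3451--3458.

\bibitem[J]{J}
J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, second edition,
Amer. Math. Soc., 2003.

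\bibitem[Jo]{Jo}
P.~J\o rgensen, The homotopy category of complexes of projective modules,
\emph{Adv. Math.} \textbf{193} (2005), 223--232.

\bibitem[K]{K}
H.~Krause, The stable derived category of a Noetherian scheme,
\emph{Compos. Math.} \textbf{141} (2005), 1128--1162.

\bibitem[L]{L}
S.~Ladkani, Derived equivalences of triangular matrix rings arising from
extensions of tilting modules, \emph{Algebr. Represent. Theory} \textbf{14}
(2011), 57--74.

\bibitem[N1]{N1}
A.~Neeman, The connection between the $K$-theory localization theorem of
Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and
Ravenel, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{25} (1992), 547--566.

\bibitem[N2]{N2}
A.~Neeman, The Grothendieck duality theorem via Bousfield's techniques and
Brown representability, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 205--236.

\bibitem[PS1]{PS1}
L.~Positselski and J.~\v S\v tov\'\i\v cek, $\infty$-tilting theory,
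\emph{Pacific J. Math.} \textbf{301} (2019), 297--334.

\bibitem[PS2]{PS2}
L.~Positselski and J.~\v S\v tov\'\i\v cek, The tilting-cotilting
correspondence, \emph{Int. Math. Res. Not.} (2021), no.~1, 189--274.

\bibitem[Ri]{Ri}
J.~Rickard, Morita theory for derived categories,
\emph{J. London Math. Soc.} \textbf{39} (1989), 436--456.

\bibitem[R]{R}
C.~M.~Ringel, The category of modules with good filtrations over a
quasi-hereditary algebra has almost split sequences, \emph{Math. Z.}
\textbf{208} (1991), 209--223.

\bibitem[Z]{Z}
C.~Zhu, Derived Ringel duality through finite subquotients of modular category
$\mathcal O$, arXiv:2611.04850.

\end{thebibliography}

\end{document}
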